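\documentclass[aps,amsmath,amsfonts,11pt,nofootinbib]{revtex4}
\begin{document}

\def\er#1{eqn.\eqref{#1}}
\def\nn{\nonumber}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}

\title{Free Strings on pp-wave Limits of NS5 Branes and the Uniqueness of the Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study NSR strings on the Penrose limits of an arbitrary distribution of NS5-branes in the decoupling limit, taken along an arbitrary geodesic. When the branes form a uniform ring, we solve the light-cone theory for every geodesic in terms of free left- and right-moving fields. We then prove the converse. Unless the harmonic function is that of a point or of a uniform ring, the geodesics which admit such a solution have measure zero, and almost every scattering geodesic excites the string. No symmetry of the distribution is assumed.
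\end{abstract}

\maketitle

\section{Introduction}

The decoupled dynamics of $N$ NS5-branes defines little string theory (LST), a six-dimensional theory which is neither local nor gravitational \cite{review}. Most of what is known about it comes from its holographic dual, type-II string theory in the near-horizon geometry of the branes \cite{CHS,ABKS}. LST has a moduli space of vacua, in which the branes are separated in the transverse $\mathbb{R}^4$. At large $N$ such a vacuum is described by a distribution of branes and its harmonic function $H$.

Massive string states can be reached by a Penrose limit \cite{BMN}, which here selects energies of order $\sqrt{N/\alpha'}$. For coincident branes and a geodesic at fixed radius, the limit is the Nappi-Witten wave \cite{NW,GO,HRV}. The bosonic string on this wave was quantised in \cite{FHHP}. Matlock, Parthasarathy, Viswanathan and Yang \cite{MPVY} treated the NSR string, found a supersymmetric spectrum, and traced its simplicity to a redefinition which makes all the light-cone fields free. Their result concerns one geodesic in one vacuum.

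Other choices generally give time-dependent waves. Hubeny, Rangamani and Verlinde \cite{HRV} constructed examples from non-extremal branes and asked whether any are soluble. Sfetsos \cite{Sfetsos} found soluble examples for a uniform ring of branes and its non-extremal extension, using geodesics confined to symmetry planes, for which the bosonic mode equations decouple. The ring has an exact description as a coset conformal field theory \cite{ring,GK,IKPT}. None is known for a general distribution, although the ellipse has been studied as a perturbation of the ring \cite{PS,FPPS}. The negative results known to us concern integrability in asymptotically flat backgrounds \cite{ST,EM} and in D-brane backgrounds \cite{CL}. They leave open whether some other vacuum of LST is as simple as the point and the ring.

In the present paper we determine how far the free-field solution of \cite{MPVY} extends. We call a pp-wave \emph{free} if its light-cone fields are finite sums of derivatives of arbitrary functions of $\tau\pm\sigma$, with $\tau$-dependent coefficients; section \ref{smas} gives the precise definition. For any compactly supported distribution, and for geodesics in the region outside the branes, we show the following.
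\begin{enumerate}
\item[(i)] If $H$ is the potential of a point or of a uniform ring, every Penrose limit is free. We give the modes, their norms and their scattering matrix in closed form.
\item[(ii)] For every other $H$, the geodesics with a free Penrose limit have measure zero.
\item[(iii)] For every other $H$, along almost every scattering geodesic, and for all but countably many $p^+$, quanta are created at every oscillator level above an explicit threshold. For the point and the ring none are created above this threshold.
\end{enumerate}
In view of the coset description, the solubility in (i) is to be expected, and what we add there is the explicit solution along a general geodesic. The main results are (ii) and (iii), which to our knowledge are new. Their proof adapts a familiar fact of soliton theory, that a reflectionless system has a tau function which is a finite sum of exponentials with polynomial coefficients \cite{AKNS,SW}. We shall see that for NS5-branes this tau function is $1/H$.

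In section \ref{bg} we find the pp-wave limit along any geodesic. Section \ref{smas} contains the solution for the ring. Statements (ii) and (iii) are proved in sections \ref{gen} and \ref{mode}, and section \ref{disc} discusses their scope.

\section{NS5-brane backgrounds and their pp-wave limits}
\label{bg}

In the decoupling limit, the metric, dilaton and three-form of $N$ parallel branes are \cite{CHS}
\begin{equation}
\label{NS5}
ds^2=-dt^2+dX^AdX^A+N\alpha' H\,dx\cdot dx,\qquad e^{2\Phi}=H,\qquad dB=N\alpha' *_4 dH ,
\end{equation}
where $A=1,\dots,5$, we have dropped the constant part of the dilaton, and
\begin{equation}
H(x)=\int\frac{d\varrho(x')}{|x-x'|^2}.
\end{equation}
Here $\varrho$ is a positive measure of compact support and total weight one, held fixed as $N\to\infty$. We work in $\cD$, the unbounded connected component of the complement of its support.

By a geodesic we mean a geodesic $x(u)$ of $H\,dx\cdot dx$ in $\cD$, normalised by $H|\dot x|^2=1$. Any ten-dimensional null geodesic on which $x$ varies can be boosted to the form $x=x(u)$, $t=\sqrt{N\alpha'}\,u$. `Almost every' refers to the usual measure on initial positions and directions.

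It is convenient to regard $x$ as a quaternion. We shall use
\begin{equation}
\xi\cdot\zeta=\re(\bar\xi\zeta),\qquad \xi\bar\zeta\xi=2(\xi\cdot\zeta)\xi-|\xi|^2\zeta ,
\end{equation}
and identify imaginary quaternions with three-vectors, so that $ab=-a\cdot b+a\times b$. The complex unit $i$ commutes with all quaternions, and a star denotes complex conjugation.

With $\partial_\pm=\partial_\tau\pm\partial_\sigma$, the string equation of motion in the transverse space is
\begin{equation}
\label{eom}
\partial_+\partial_-x+\partial_+x\,W\,\partial_-x=0,\qquad W=\overline{\nabla\Phi}.
\end{equation}
Indeed, the part of $\xi W\zeta$ symmetric in $\xi$ and $\zeta$ is the Christoffel term $(\xi\cdot\nabla\Phi)\zeta+(\zeta\cdot\nabla\Phi)\xi-(\xi\cdot\zeta)\nabla\Phi$. For a suitable orientation, the antisymmetric part is the torsion term $\epsilon_{ijkl}\xi^j\zeta^k\partial_l\Phi$. We also define
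\begin{equation}
\label{K}
K(\xi)=\partial_\xi W-W\xi W=\overline{S\xi},\qquad
S_{ij}=\partial_i\partial_j\Phi-2\partial_i\Phi\,\partial_j\Phi+\delta_{ij}|\nabla\Phi|^2 .
\end{equation}
The matrix $S$ is symmetric, and $\tr S=\nabla^2H/2H=0$.

Along a geodesic, put
\begin{equation}
A=W\dot x=\dot\Phi+a,\qquad \tilde A=\dot xW=\dot\Phi+\tilde a ,
\end{equation}
with $a$ and $\tilde a$ imaginary. Then $\ddot x=-\dot xA=-\tilde A\dot x$ and $\dot A=K(\dot x)\dot x$.

We now expand about the point-like string $u=\tau$, writing the transverse fluctuation as $\delta x=\dot xX/\sqrt{N\alpha'}$ with $X$ imaginary. Using $\partial_\pm(\dot xX)=\dot x(\partial_\pm X-AX)$, we find that \er{eom} becomes, as $N\to\infty$,
\begin{equation}
\label{lin}
(\partial_--2a\times)\,\partial_+X=MX,\qquad MX=\dot AX-K(\dot xX)\dot x .
\end{equation}
By \er{K}, $MX$ is imaginary, and for any imaginary $Y$
\begin{equation}
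\label{Msym}
Y\cdot MX=\ddot\Phi\,X\cdot Y+(\dot xY)\cdot S(\dot xX)+Y\cdot(\dot a\times X).
\end{equation}
The vector $\dot x$ and its products with three orthonormal imaginary units are orthogonal and of equal length. Since $\tr S=0$ and $\ddot\Phi=\dot x\cdot S\dot x$, it follows that
\begin{equation}
\label{trM}
\tr M=2\ddot\Phi .
\end{equation}

The expansion about a point-like string gives the light-cone equations on the Penrose limit \cite{FT,BW}. The wave corresponding to \er{lin} has dilaton $\Phi(x(u))$ and
\begin{eqnarray}
\label{pp}
ds^2&=&-2du\,dv+dX^AdX^A+dX\cdot dX-2(a\times X)\cdot dX\,du+X\cdot MX\,du^2,\nn\\
B&=&(a\times X)\cdot dX\wedge du ,
\end{eqnarray}
the overall sign of $B$ being a convention. In a frame rotating with angular velocity $a$ the metric takes Brinkmann form, with $g_{uu}=X\cdot MX-|a\times X|^2$, and \er{trM} is its Einstein equation.

For coincident branes $W=-x^{-1}$ and $K=0$. Thus $M=0$, and $A$ is a constant of unit norm. This is the Nappi-Witten wave, and the case studied in \cite{MPVY} is $\dot\Phi=0$.

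We turn to the uniform ring, whose radius may be scaled to one. Let $I$ be a unit imaginary quaternion, and let the ring lie in the $(x_3,x_4)$ plane, orthogonal to $1$ and $I$. Its harmonic function \cite{ring} is given by
\begin{equation}
\label{Hring}
H^{-2}=(|x|^2+1)^2-4(x_3^2+x_4^2)=|P|^2=|\tilde P|^2,
\end{equation}
where
\begin{equation}
P=\bar xIx+I,\qquad \tilde P=xI\bar x+I
\end{equation}
are imaginary. Differentiating,
\begin{equation}
\label{Wring}
W=H^2\big(I\bar xI-|x|^2\bar x\big)=-P^{-1}\bar xI=-I\bar x\tilde P^{-1}.
\end{equation}
In $\partial_\xi W$, the part $\bar xI\xi$ of $\partial_\xi P$ contributes $W\xi W$. The remaining terms give
\begin{equation}
K(\xi)=P^{-1}\bar\xi I\big(xP^{-1}\bar xI-1\big)=P^{-1}\bar\xi\,\tilde P^{-1}.
\end{equation}
Along a geodesic, \er{Wring} also implies
\begin{equation}
\label{Pdot}
\frac{d}{du}P^{-1}=AP^{-1}+P^{-1}\bar A,\qquad
\frac{d}{du}\tilde P^{-1}=\tilde P^{-1}\tilde A+\bar{\tilde A}\tilde P^{-1}.
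\end{equation}
Together with the geodesic equation, this shows that the unit three-vectors
\begin{equation}
l=\dot{\bar x}\,\tilde P^{-1}\dot x,\qquad \tilde l=\dot x\,P^{-1}\dot{\bar x}
\end{equation}
are constants of the motion. We obtain $\dot A=P^{-1}l$, and the matrix $M$ has rank one:
\begin{equation}
\label{Mring}
MX=P^{-1}(lX+Xl)=-2(l\cdot X)\,P^{-1}.
\end{equation}
Since $\dot Al=-P^{-1}$ is imaginary, $j=a\cdot l$ is also constant, and
\begin{equation}
\label{b}
b\equiv\dot\Phi\,l+a\times l=Al+j\qquad\text{satisfies}\qquad \dot b=-P^{-1}.
\end{equation}

The geodesics themselves are elementary. We have $\dot xl\dot{\bar x}=-\tilde P$ and $\tilde P\,\overline W=-xI$, so that $\dot xl\bar A=xI$. Multiplying this by $W$, or combining it with $Al=l\bar A-2j$, gives respectively
\begin{equation}
\label{geo}
Al\bar A+P^{-1}=-I,\qquad \ddot x\,l-2j\dot x+xI=0 .
\end{equation}
The second equation is linear with constant coefficients. Its exponents $\lambda$ obey $\lambda^4+(4j^2+2\,l\cdot I)\lambda^2+1=0$, so
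\begin{equation}
\label{mu}
\lambda=\pm\kappa\pm i\mu,\qquad \mu^2=j^2+\tfrac12(1+l\cdot I),\qquad \kappa^2=1-\mu^2 .
\end{equation}
Geodesics with $\mu>1$ remain bounded, while those which escape exponentially have $\mu<1$. If a geodesic hits the ring, our formulae hold until it does so.

As a check, take $x$ in the plane of $1$ and $I$. Then $l=-I$, $a=jl$ and $H=\kappa^2/\cosh^2\kappa u$, and the wave \eqref{pp} reproduces eqn.(3.13) of \cite{Sfetsos}.

\section{$\sigma$-model and spectrum}
\label{smas}

We use the light-cone gauge $u=\tau$, in which $\sigma$ has period $2\pi p$ with
\begin{equation}
p=\alpha'p^+=E\sqrt{\alpha'/N}.
\end{equation}
Oscillator level $n$ has worldsheet momentum $\omega=n/p$.

The linearised equations for the superpartners of $x$ are $\partial_+\psi_-+\dot xW\psi_-=0$ and $\partial_-\psi_++\psi_+W\dot x=0$. The substitution $\psi_-=\dot x\chi$, $\psi_+=\tilde\chi\dot x$ removes the connections, whatever the distribution. Letting $\chi$ and $\tilde\chi$ include the five flat directions, the light-cone action is
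\begin{eqnarray}
\label{action}
2\pi\alpha' S_{\rm LC}=\int d^2\sigma\Big[&&\tfrac12\partial_+X^A\partial_-X^A+\tfrac12\partial_+X\cdot\partial_-X-(a\times X)\cdot\partial_+X\nn\\
&&+\tfrac12X\cdot MX+\tfrac i2\chi\cdot\partial_+\chi+\tfrac i2\tilde\chi\cdot\partial_-\tilde\chi\Big].
\end{eqnarray}
Its variation reproduces \er{lin}, because the antisymmetric part of $M$ is $\dot a\times$. Only the three bosons $X$ remain to be solved for.

We call the wave \emph{free} if \er{lin} has six solutions of the form
\begin{equation}
\label{free}
X=e^{i\omega(\pm\tau-\sigma)}\,\eta(\tau,\omega),
\end{equation}
linearly independent for generic $\omega$, in which $\eta$ is a polynomial in $\omega$ with $\tau$-dependent coefficients. Superposing such solutions gives the description in the introduction. For coincident branes the general solution is $X=f(\tau-\sigma)+\dot x^{-1}\tilde f(\tau+\sigma)\dot x$, so the polynomials have degree zero. In the Brinkmann frame the frequencies are then $\omega$ and $\omega\pm|a|$, as in \cite{MPVY}.

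For the ring, polynomials of degree one suffice. The solution along any geodesic is
\begin{eqnarray}
\label{sol}
X&=&f_\perp(\tau-\sigma)+l\,f'(\tau-\sigma)+b(\tau)f(\tau-\sigma)\nn\\
&&+\ \dot x^{-1}\Big[\tilde f_\perp(\tau+\sigma)+\tilde l\,\tilde f'(\tau+\sigma)+\tilde b(\tau)\tilde f(\tau+\sigma)\Big]\dot x .
\end{eqnarray}
Here $\tilde b=\dot\Phi\,\tilde l-\tilde a\times\tilde l$. The scalar functions $f$, $\tilde f$ are arbitrary, and the vector functions are subject only to $l\cdot f_\perp=\tilde l\cdot\tilde f_\perp=0$.

To verify the first line, note from \er{b} that it has $\partial_+X=-P^{-1}f$ and $l\cdot X=f'+\dot\Phi f$. By \er{Pdot}, $(\partial_\tau-2a\times)P^{-1}=2\dot\Phi P^{-1}$. Hence
\begin{equation}
(\partial_--2a\times)\,\partial_+X=-2(f'+\dot\Phi f)P^{-1}=MX .
\end{equation}
The second line follows from the symmetry $x\to\bar x$, $\sigma\to-\sigma$ of the ring $\sigma$-model. This exchanges $l$ with $\tilde l$, $a$ with $-\tilde a$, and $X$ with $-\dot xX\dot x^{-1}$. It leaves $\mu$ unchanged, since $\mu$ is fixed by the exponents of $x(u)$.

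For quantisation we need the norms of these modes. The momentum conjugate to $X$ is $\Pi_X/2\pi\alpha'$, where $\Pi_X=\dot X-a\times X$. Solutions proportional to $e^{-i\omega\sigma}$ therefore have the conserved Hermitian form
\begin{equation}
\label{form}
\langle X,Y\rangle=\frac1{2i}\big(X^*\cdot\Pi_Y-\Pi_X^*\cdot Y\big).
\end{equation}
The right-moving modes have $\eta=\varepsilon+c\,(i\omega l+b)$, with constant $c$ and $\varepsilon\perp l$. Substituting, and using $Al\bar A=(\dot\Phi^2-|a|^2)l+2ja+2\dot\Phi\,a\times l$, we get
\begin{eqnarray}
\langle X,X\rangle&=&\omega|\eta|^2+\im(\eta^*\cdot\dot\eta)+i\,\eta^*\cdot(a\times\eta)\nn\\
&=&\omega|\varepsilon|^2+ij\,\varepsilon^*\cdot(l\times\varepsilon)-\im(c\,\varepsilon^*\cdot V)+\omega\big(\omega^2-j^2+l\cdot V\big)|c|^2 ,
\end{eqnarray}
where $V=Al\bar A+P^{-1}=-I$ by \er{geo}. The determinant of this $3\times3$ form is
\begin{equation}
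\label{det}
\omega\Big[(\omega^2-j^2)(\omega^2-j^2-l\cdot I)-\tfrac14\big(1-(l\cdot I)^2\big)\Big]
=\omega\,(\omega^2-\mu^2)(\omega^2+\kappa^2).
\end{equation}
The form is positive for large $\omega$, and hence for all $\omega>\mu$. For the left-movers $\omega$ is replaced by $-\omega$, and the form is negative in the same range.

The product of a right-mover with a left-mover is independent of $\tau$, and is also $e^{-2i\omega\tau}$ times a polynomial in $\omega$. It must therefore vanish. So the six modes are a basis whenever the determinant \eqref{det} is non-zero, and the wave is free. At its zeros, which include the centre-of-mass mode $\omega=0$, the remaining solutions are obtained as limits in $\omega$.

For $n>p\mu$ we may choose an orthonormal basis of modes. Canonical quantisation then makes their coefficients $\sqrt{\alpha'/2p}$ times standard creation and annihilation operators. If $p\mu<1$ this applies to every level, and we obtain eight bosonic and eight fermionic towers of each chirality. All their occupation numbers are conserved, even though the wave depends on time. Level matching and the GSO projection take their flat-space form, so each level contains equal numbers of space-time bosons and fermions. At levels $n<p\mu$, creation and annihilation are interchanged for those modes whose norm has changed sign, as on the Nappi-Witten wave.

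Finally, consider a geodesic which escapes exponentially at both ends. Since $|\dot A|=H$, there are limits $A\to\mp\kappa+a_\pm$ as $u\to\pm\infty$, with $|a_\pm|=\mu$. The right-moving polarisation $\eta$ thus tends to constants $\eta_\pm$, related by
\begin{equation}
\label{Smat}
\eta_+=\eta_-+\frac{l\cdot\eta_-}{i\omega+\kappa}\,\Big[(a_+-a_-)\times l-2\kappa\,l\Big].
\end{equation}
Right-movers remain right-movers, with a scattering matrix of determinant $(\omega+i\kappa)/(\omega-i\kappa)$, and likewise for left-movers. In particular no quanta are created at levels $n>p\mu$. This completes (i).

\section{Analysis of general distributions}
\label{gen}

We now prove (ii). We first show that along a geodesic with a free limit, $1/H$ is an \emph{exponential polynomial}, that is, a finite linear combination of terms $u^ke^{\lambda u}$. We then continue this property to complex null geodesics, which are straight lines. There it is strong enough to determine $H$.

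Define the rotation $g(u)$ by $gZ=\dot x^{-1}Z\dot x$, so that $\dot g=2a\times g$. For a solution proportional to $e^{-i\omega\sigma}$, put $\partial_+X=gZ$ and $z=2i\omega$. Then \er{lin} takes the form of a matrix AKNS system \cite{AKNS},
\begin{equation}
\label{akns}
\frac{d}{du}\begin{pmatrix}X\\Z\end{pmatrix}=\Big(\frac z2\,\Sigma+\cQ\Big)\begin{pmatrix}X\\Z\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\cQ=\begin{pmatrix}0&g\\r&0\end{pmatrix},
\end{equation}
with $3\times3$ blocks and $r=g^{-1}M$.

Suppose the wave is free. A right-mover has $(X,Z)=e^{zu/2}(\eta_1,\eta_2)$, where $\eta_1$ and $\eta_2$ are polynomials in $z$ satisfying
\begin{equation}
\dot\eta_1=g\eta_2,\qquad \dot\eta_2+z\eta_2=r\eta_1 .
\end{equation}
The second equation gives $\deg\eta_2<\deg\eta_1$. The first then shows that the leading coefficient of $\eta_1$ is independent of $u$. A non-zero solution therefore has $\eta_1(0,z)\not\equiv0$, and there are at most three independent right-movers. The same holds for left-movers, with $\eta_1$ and $\eta_2$ interchanged. So there are exactly three of each.

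Arrange the right-movers as columns, and multiply on the right by the adjugate of the matrix $\eta_1(0,z)$. The leading coefficient of $\eta_1$ becomes a multiple of the identity. Treat the left-movers similarly, and multiply by constants and powers of $z$. We arrive at a matrix solution $\cP(u,z)e^{z\Sigma u/2}$ of \er{akns}, with
\begin{equation}
\cP=\sum_{k=0}^d\cP_k(u)z^k,\qquad \cP_d=1,\qquad d\ge2,\qquad \dot\cP=\frac z2[\Sigma,\cP]+\cQ\cP .
\end{equation}
At order $z^d$, the last equation says that the upper and lower off-diagonal blocks of $\cP_{d-1}$ are $-g$ and $r$. At order $z^{d-1}$ it then gives, with \er{trM},
\begin{equation}
\label{trP}
\frac d{du}\tr(\Sigma\cP_{d-1})=\tr(\Sigma\cQ\cP_{d-1})=2\tr(gr)=4\ddot\Phi .
\end{equation}

Now define the $6\times6$ matrices
\begin{equation}
\Gamma_k(u)=\oint\frac{dz}{2\pi i}\,z^k\,e^{z\Sigma u/2}\,\cP(0,z)^{-1},
\end{equation}
the contour being a large circle. Let $\Gamma$ be the block matrix $(\Gamma_{k+k'})$ with $0\le k,k'\le d-1$. Its entries are sums of residues, so $\det\Gamma$ is an exponential polynomial. It is non-zero at $u=0$, where $\Gamma_k=0$ for $k<d-1$ and $\Gamma_{d-1}=1$.

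The product $\cP(u,z)e^{z\Sigma u/2}\cP(0,z)^{-1}$ is the propagator of \er{akns}, which is entire in $z$. Consequently
\begin{equation}
\Gamma_{d+k'}=-\sum_{k<d}\cP_k\Gamma_{k+k'},\qquad\text{while}\qquad \dot\Gamma_k=\tfrac12\Sigma\,\Gamma_{k+1}.
\end{equation}
These relations form a linear system for $\Gamma$, whose coefficient matrix has just one non-zero diagonal block, $-\frac12\Sigma\cP_{d-1}$. Liouville's formula and \er{trP} give $(d/du)^2\log\det\Gamma=-2\ddot\Phi$. For some constants $c$ and $c'$, therefore,
\begin{equation}
\label{tau}
\frac1{H(x(u))}=e^{cu+c'}\det\Gamma(u),
\end{equation}
which is an exponential polynomial.

This can be expressed as a local condition. Let $F_k(x,\dot x)$ be the $k$-th derivative of $1/H$ along the affinely parametrised geodesic with initial data $(x,\dot x)$. It is analytic in $x$ and is a homogeneous polynomial of degree $k$ in $\dot x$. The determinant
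\begin{equation}
\Delta_D(x,\dot x)=\det\big(F_{k+k'}\big)_{0\le k,k'\le D}
\end{equation}
is the Wronskian of $1/H$ and its first $D$ derivatives. By \er{tau}, every geodesic with a free limit lies in the zero set of some $\Delta_D$.

Assume from now on that these geodesics do not form a set of measure zero. The unit tangent bundle of $\cD$ is connected, so the zeros of a non-trivial analytic function on it have measure zero. Hence some $\Delta_D$ vanishes identically there, and by homogeneity it vanishes for all $\dot x$.

We place the centre of mass of $\varrho$ at the origin and invert, $y=x/|x|^2$. Writing $y^2=y\cdot y$, we have
\begin{equation}
H=y^2h(y),\qquad H\,dx\cdot dx=h\,\frac{dy\cdot dy}{y^2},\qquad
h(y)=\int\frac{d\varrho(x')}{1-2x'\cdot y+|x'|^2y^2}.
\end{equation}
The function $h$ is harmonic, with $h(0)=1$ and $\nabla h(0)=0$. It is holomorphic and non-zero on a small ball $\cB\subset\mathbb{C}^4$ about the origin, where we extend the dot product bilinearly. By analytic continuation, $\Delta_D=0$ for all complex velocities at all points of $\cB$ with $y^2\ne0$. Along every complex geodesic, then, $1/H$ obeys a non-trivial linear differential equation with constant coefficients.

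The metric is conformally flat, so its null geodesics are straight lines. We consider the lines
\begin{equation}
\label{line}
y=\nu+sk,\qquad \nu\in\cB,\qquad \nu^2=k^2=0,\qquad \nu\cdot k\ne0 ,
\end{equation}
on which $y^2=2s\,\nu\cdot k$. An affine parameter is given by
\begin{equation}
du=\frac{h(\nu+sk)}{h(\nu)}\,\frac{ds}{s}.
\end{equation}
Thus $w=e^u=s+O(s^2)$ is a local coordinate at $s=0$, and
\begin{equation}
\label{q}
\frac1s=q(w)\equiv\frac1w+\sum_{n\ge0}c_nw^n,\qquad
\frac1{h(\nu+sk)}=-\frac{s\,wq'(w)}{h(\nu)} .
\end{equation}
We see that $1/H$ is a constant multiple of $wq'(w)$. It is annihilated by a non-zero polynomial in $d/du=w\,d/dw$, so only finitely many $c_n$ are non-zero. Let $m$ be the highest positive power of $w$ in $q$, or zero if there is none. It may depend on the line.

If $m\le1$, then $(wq')^2=(q-c_0)^2-4c_1$. So $h^{-2}$ is at most quadratic in $s$, and along the line
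\begin{equation}
\label{case1}
(k\cdot\partial)^3\,h^{-2}=0 .
\end{equation}

If $m\ge2$, the equation $q(w)=1/s$ has $m+1$ roots $w_i$, and the sum $\sum_iw_iq'(w_i)$ is a polynomial in $1/s$. As $s\to0$, one root is small and contributes $-1/s$ at leading order, while $m$ roots are large and contribute $m/s$ each. The sum is therefore $(m^2-1)/s$ plus a constant. For the corresponding $m+1$ branches of $1/h$, defined by \er{q}, this means
\begin{equation}
\label{branches}
\sum_{\rm branches}\frac1h=\frac{1-m^2}{h(\nu)}+{\rm const}\times s .
\end{equation}

To compare different lines we need the branches as functions of $y$. The line through $y$ with null direction $k$ has $s=y^2/(2k\cdot y)$ and $\nu=y-sk$. Choose a small ball $U\subset\cB$ and a connected open set $U'$ of null vectors, such that every $(y,k)\in U\times U'$ gives a line of the type \eqref{line}.

The set $U'$ contains four linearly independent vectors, and by \er{q} the function $1/h$ is algebraic along all lines through $U$ parallel to them. A holomorphic function on a polydisc which is algebraic in each variable separately is algebraic \cite{BM}. So $R(y,1/h)=0$ throughout $\cB$, for some irreducible polynomial $R$. After shrinking $U$, the roots of $R(y,\cdot)$ are distinct holomorphic functions $\rho_1(y),\rho_2(y),\dots$ on $U$.

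On substituting \er{q}, the relation $R=0$ becomes a rational identity in $w$, so every branch satisfies it. Hence the left side of \er{branches} is the restriction to the line of a function
\begin{equation}
T=\sum_\gamma n_\gamma\rho_\gamma,\qquad n_\gamma\in\mathbb{Z}_{\ge0},\qquad \sum_\gamma n_\gamma=m+1\ge3 .
\end{equation}
At the point $(y,k)$, this function obeys
\begin{equation}
\label{case2}
(k\cdot\partial)^2T=0,\qquad T-s\,(k\cdot\partial)T=\frac{1-m^2}{h(\nu)} .
\end{equation}
Every point of $U\times U'$ thus satisfies either \er{case1}, or \er{case2} for one of countably many choices of the $n_\gamma$. A connected manifold is not a countable union of proper analytic subsets. One of these conditions must therefore hold identically.

Suppose first that it is \er{case2}. Then $\partial_i\partial_jT$ is proportional to $\delta_{ij}$, which forces $T=T_0+\beta\cdot y+T_2\,y^2$ with constant coefficients. The second condition becomes
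\begin{equation}
(T_0+\beta\cdot\nu)\,h(\nu)=1-m^2\ne0 .
\end{equation}
This holds on an open part of the cone $\nu^2=0$, and so on the whole cone within $\cB$. Since $h$ has no linear term, $\beta=0$, and so $h=1$ on the cone. Each homogeneous Taylor term of $h-1$ is then a harmonic polynomial divisible by $y^2$, and must vanish. Thus $H=1/|x|^2$.

Suppose instead that \er{case1} holds identically. It then holds for all null $k$, and for each homogeneous Taylor term $G_d$ of $h^{-2}$. For null vectors $k$ and $k'$, the polynomial $G_d(sk+s'k')$ has degree at most two in each of $s$ and $s'$. Every vector is a sum of two null vectors, so $G_d=0$ for $d>4$. In the same way $G_3$ vanishes on the cone, and $G_4$ vanishes there to second order. Hence $G_3=(\beta\cdot y)y^2$ and $G_4=c\,(y^2)^2$. Moreover $G_1=0$ and $G_2=-2y\cdot Qy$, where $Q$ is real and symmetric, and is traceless because $h$ is harmonic.

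Returning to the original coordinates, we have found that near infinity
\begin{equation}
G\equiv H^{-2}=|x|^4-2\,x\cdot Qx+\beta\cdot x+c .
\end{equation}
The Laplace equation for $H$ reads $2G\nabla^2G=3|\nabla G|^2$. Since $\nabla^2G=24|x|^2$, it reduces to
\begin{equation}
8|x|^2\,\beta\cdot x+16\,x\cdot(c-Q^2)x+8\,\beta\cdot Qx-\beta\cdot\beta=0 .
\end{equation}
Therefore $\beta=0$ and $Q^2=c$. Being traceless, $Q$ has eigenvalues $(-r_0^2,-r_0^2,r_0^2,r_0^2)$ for some $r_0\ge0$. After a rotation,
\begin{equation}
\label{final}
H=\Big[(|x|^2+r_0^2)^2-4r_0^2(x_3^2+x_4^2)\Big]^{-1/2},
\end{equation}
and by analyticity this holds throughout $\cD$.

We conclude that \emph{if the geodesics with a free Penrose limit do not form a set of measure zero, then $H$ is the potential of a point or of a uniform ring.} This is (ii).

\section{Mode creation}
\label{mode}

A time-dependent wave generally excites a string which passes through it \cite{HS}. We show here that the absence of such excitation forces the wave to be free.

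By a \emph{scattering geodesic} we mean one which is defined for all real $u$ and runs along a throat at each end. Precisely, at each end either $|x|$ or $|x-x_0|^{-1}$ grows at least exponentially in $|u|$, where $x_0$ is the position of an isolated stack of branes.

At infinity $S=O(|x|^{-3})$ and $|\dot x|^2=O(|x|^2)$. Near an isolated stack $S=O(1)$ and $|\dot x|^2=O(|x-x_0|^2)$. In both cases $M$ and $\dot A$ are $O(e^{-\delta|u|})$ for some $\delta>0$. So $a$ has limits $a_\pm$, and the wave interpolates between two Nappi-Witten waves. Writing $L_\pm=2a_\pm\times$, we have
\begin{equation}
g(u)=g_\pm(u)+O(e^{-\delta|u|})\quad\text{as }u\to\pm\infty,\qquad \dot g_\pm=L_\pm g_\pm .
\end{equation}

The solutions of \er{akns} which are right-moving at $u=\pm\infty$ are the columns of $e^{zu/2}(\eta_1^\pm,\eta_2^\pm)$, where
\begin{equation}
\label{JR}
\eta_1^\pm=1+\int_{\pm\infty}^u g\,\eta_2^\pm\,du',\qquad
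\eta_2^\pm=\int_{\pm\infty}^u e^{z(u'-u)}\,r\,\eta_1^\pm\,du' .
\end{equation}
The left-moving ones are the columns of $e^{-zu/2}(\tilde\eta_1^\pm,\tilde\eta_2^\pm)$, where
\begin{eqnarray}
\label{JL}
\tilde\eta_1^\pm&=&(L_\pm-z)^{-1}g_\pm+\int_{\pm\infty}^u e^{z(u-u')}\big(g\,\tilde\eta_2^\pm-g_\pm\big)\,du',\nn\\
\tilde\eta_2^\pm&=&1+\int_{\pm\infty}^u r\,\tilde\eta_1^\pm\,du' .
\end{eqnarray}
We consider \er{JR} in the half-plane $\pm\re z\le\delta/2$, and \er{JL} in the half-plane $\mp\re z\le\delta/2$.

In each case, eliminating the second component leaves a Volterra equation for the first. Its kernel is bounded by a constant times $|u-u'|\,e^{\delta|u-u'|/2}e^{-\delta|u'|}$, uniformly in $z$. The iteration therefore converges, and the solutions are holomorphic in $z$, apart from poles of $\tilde\eta^\pm$ at the eigenvalues of $L_\pm$. By the Riemann-Lebesgue lemma and dominated convergence,
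\begin{equation}
\label{large}
\eta^\pm\to(1,0),\qquad \tilde\eta^\pm\to(0,1)
\end{equation}
as $z\to\infty$ in the respective half-planes, for each fixed $u$.

Now let $\omega>\omega_0\equiv\max|a_\pm|$. At either end, the eigenvalues of the form \eqref{form} per unit $|X|^2$ are $\omega$ and $\omega\pm|a|$ on the right-movers, and the negatives of these on the left-movers. The two subspaces are orthogonal. Right-moving solutions thus multiply creation operators, and left-moving ones multiply annihilation operators. No quanta of momentum $\pm\omega$ are created precisely when the right-moving subspaces at the two ends coincide. The left-moving subspaces then coincide also. Equivalently,
\begin{equation}
\label{glue}
\eta^-(u,z)\,\eta_1^-(0,z)^{-1}=\eta^+(u,z)\,\eta_1^+(0,z)^{-1},
\end{equation}
wherever the inverses exist, and similarly for $\tilde\eta^\pm(u,z)\,\tilde\eta_2^\pm(0,z)^{-1}$.

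Suppose that this happens for a set of $\omega$ with a finite accumulation point. Both sides of \er{glue} are meromorphic in the strip $|\re z|<\delta/2$, so they agree throughout it. Together they define a meromorphic function on the whole plane, which is rational by \er{large}. Its value at $u$ is obtained from its value at $u=0$ by the propagator, which is entire in $z$. A single polynomial in $z$ therefore clears the denominators for all $u$. This gives three independent right-movers of the form \eqref{free}, and the same argument gives three left-movers. The wave is free.

Combining this with (ii), we obtain (iii): \emph{if $H$ is not the potential of a point or of a uniform ring, then for almost every scattering geodesic the frequencies $\omega>\omega_0$ without mode creation are isolated. For all $p$ outside a countable set, quanta are created at every level $n>p\,\omega_0$.}

The statement is not empty. For any finite number of stacks, the transverse space is complete and has more than one end, so it contains a length-minimising geodesic joining two ends. Distance along a throat is logarithmic in the radius, so this is a scattering geodesic. So are all its neighbours, because $\dot\Phi$ has non-zero limits while $\ddot\Phi=O(e^{-|\Phi|})$ in each throat. The scattering geodesics thus have positive measure.

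\section{Discussion}
\label{disc}

The free-field solution found for one geodesic in \cite{MPVY} extends to all geodesics when the branes coincide or form a uniform ring. For every other harmonic function it fails along almost all of them. This includes two separated stacks, and the ellipse of \cite{PS} at any non-zero eccentricity. Read through the holographic duality, (iii) says that the pp-wave oscillators still label asymptotic states in a general vacuum of LST, but scattering off the branes no longer conserves their number.

The decoupling limit is essential, even for the ring. The derivation of \er{tau} used only the Laplace equation, so it remains valid if a positive constant $H_0$ is added to $H$. On the line \eqref{line} we then have $H=H_0+2(\nu\cdot k)h(\nu)s+O(s^2)$ and $du\propto H\,ds/s^2$. The function $1/H$ and its successive $u$-derivatives vanish at $s=0$ to orders $0,2,3,4,\dots$, so they are linearly independent. No $\Delta_D$ vanishes identically, and almost no Penrose limit of an asymptotically flat configuration is free. This is in line with the non-integrability found in \cite{ST,EM}.

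Our results hold in the limit $N\to\infty$ and at zero string coupling. They determine $H$ only outside the branes, so a uniform spherical shell, for instance, counts as a point. They allow exceptional geodesics to have free limits. Freeness is also a stronger property than solubility in terms of special functions, and we have not shown that the full $\sigma$-models of the other distributions are non-integrable. It would be interesting to know whether the same continuation to null lines singles out the round supertube among rotating NS5-brane backgrounds.

\end{document}
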